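\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\fR}{f_{\mathcal{R}}}
\newcommand{\fI}{f_{\mathcal{I}}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Short Existence Proof for Ginzburg-Landau Spiral Waves\\
in Circular and Spherical Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dai's existence theorems for rotating and frozen
$m$-armed spiral waves of the complex Ginzburg-Landau equation on compact
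surfaces of revolution. We minimize an energy, and then prescribe the rotation
frequency as a linear functional of the unknown profile. This makes the
linearization at the minimizer positive definite, so the ordinary implicit
function theorem applies. No bifurcation theory, shooting, or nodal analysis is
needed.
\end{abstract}

\noindent\textbf{Key words.} complex Ginzburg-Landau equation, spiral waves,
energy minimization.

\noindent\textbf{AMS subject classifications.} 35Q56, 35J20, 47J07

\section{Introduction}

The purpose of this paper is to derive the existence theorems of Dai \cite{Da}
for Ginzburg-Landau spiral waves from one minimization and the implicit function
theorem.

\subsection{Literature review}

On the plane, Ginzburg-Landau spiral waves were constructed in \cite{Gr,Ha,KH}
by solving the real equation and then perturbing it. Tsai \cite{Ts} treated the
disk with Neumann boundary conditions by shooting.

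Dai \cite{Da} allowed general surfaces of revolution, Robin boundary conditions,
complex diffusion, and general kinetics, and discovered frozen and 2-tip
spirals. That proof develops the spectral and nodal theory of a singular
Sturm-Liouville operator and obtains real solutions by bifurcation from a simple
eigenvalue. It continues the principal curve globally by a priori bounds and an
open-closed argument, and perturbs it by the equivariant implicit function
theorem of \cite{RP}.

For the cubic equation, Dai and Lappicy \cite{DL} also continued and perturbed
the curves of sign-changing solutions. They use shooting manifolds, and assume a
reflection symmetry in the spherical geometry. Equivariant degree theory yields
global branches without smallness of the complex diffusion; see \cite{GGK} for
the disk and \cite{Gh} for other manifolds. In \cite{GGK}, however, spiral waves
are defined by their symmetry, and need not be twisted.

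The tools used below have earlier sources. Minimization is a standard way to
solve sublinear elliptic equations \cite{BO} and to construct vortex profiles;
see for instance \cite{IN}. It is remarked in \cite[Section~3]{SWD} that the
principal vortex of the cubic equation minimizes the energy. Cipolatti,
Dickstein, and Puel \cite{CDP} obtained standing waves of the focusing complex
equation by applying the implicit function theorem at a real ground state. Our
treatment of the frequency is a form of E.~Schmidt's device of removing a kernel
by a finite-rank correction; see \cite{VT}. The coordinate $\tau$ of
Section~\ref{sec2} and the two observations in Lemma~\ref{lem-pattern} come from
\cite{Da}, as does the plan of Section~\ref{sec5}. We use no result of these
works without proof.

\subsection{Main results}

The setting is that of \cite{Da}. Let
\[
\M=\{(a(s)\cos\varphi,\ a(s)\sin\varphi,\ \tilde a(s)) :
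s\in[0,s_*],\ \varphi\in S^1\}
\]
be a surface of class $C^{2,\nu}$, where $s$ is arc length, $a(0)=0$, and $a>0$
on $(0,s_*)$. In the \emph{spherical geometry} $a(s_*)=0$ and there is no
boundary. In the \emph{circular geometry} $a(s_*)>0$, and we impose
\begin{equation}\label{bc}
\alpha_1\Psi+\alpha_2\nabla\Psi\cdot\mathbf{n}=0\quad\text{on }\partial\M,
\end{equation}
with outer normal $\mathbf{n}$ and constants $\alpha_1,\alpha_2\ge0$, not both
zero. The equation is
\[
\partial_t\Psi=\frac1\lambda(1+i\eta)\Delta_\M\Psi+f(|\Psi|^2,\bb)\,\Psi,
\qquad \lambda>0,\quad \eta\in\R,\quad \bb\in\R^d .
\]
Here $f=\fR+i\fI\in C^k([0,\infty)\times\R^d,\CC)$ with $1\le k\le\infty$. We
write $h:=\fR(\cdot,\bz)$ and assume:
\begin{itemize}
\item[\textbf{(A1)}] $h(0)=1$, $h(C)=0$ for some $C>0$, and
$\fI(\cdot,\bz)\equiv0$.
\item[\textbf{(A2)}] $h'(0)<0$, and $h'\le0$ on $(0,C)$.
\end{itemize}
In particular, $0\le h<1$ on $(0,C]$.

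Fix an integer $m\ge1$. Let $L^2_m$ be the space of $L^2$-functions of the form
$\psi=u(s)e^{im\varphi}$. Let $\Delta_m$ be the restriction of $\Delta_\M$ to
$L^2_m$, defined on the $H^2$-functions that satisfy \eqref{bc}. The Ansatz
$\Psi=e^{-i\Omega t}\psi$ with $\Omega\in\R$ leads to
\begin{equation}\label{pde}
(1+i\eta)\Delta_m\psi+i\lambda\Omega\,\psi+\lambda f(|\psi|^2,\bb)\,\psi=0 .
\end{equation}
Given a solution pair $(\Omega,\psi)$ with $\psi\ne0$, write $u=Ae^{ip}$ on the
set where $u\neq0$. The pair is a \emph{vortex} if $p'$ vanishes identically
there, and a \emph{spiral} otherwise. It is \emph{rotating} if $\Omega\ne0$, and
\emph{frozen} if $\Omega=0$.

\begin{theorem}[general kinetics]\label{thm1}
Let $\lambda>\lambda_0^m$, where $\lambda_0^m$ is the lowest eigenvalue of
$-\Delta_m$. There are $\epsilon,\kappa>0$ and a $C^k$ family of nontrivial
solution pairs $(\Omega(\eta,\bb),\psi(\eta,\bb))\in\R\times H^2(\M,\CC)$ of
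\eqref{pde}, defined for $|\eta|,|\bb|<\epsilon$, with the following properties.
\begin{itemize}
\item[(i)] The pair is a rotating spiral if $\eta\ne0$ and
$|\bb|\le\kappa|\eta|$.
\item[(ii)] Let $\bb=\beta\in\R$. Assume that $\partial_\beta\fI(y,0)\ne0$ for
all $y\in(0,C)$, and that $\fI(0,\beta)=0$ for all $\beta$. Then the pair is also
a rotating spiral if $\beta\ne0$ and $|\eta|\le\kappa|\beta|$.
\end{itemize}
\end{theorem}

\begin{theorem}[cubic kinetics]\label{thm2}
Let $f(y,\beta)=1-y-i\beta y$ in Theorem~\ref{thm1}. If $\epsilon$ is small
enough, there is a strictly decreasing $C^\infty$ function
$\widetilde\eta:(-\epsilon,\epsilon)\to\R$ with $\widetilde\eta(0)=0$ such that
$(\Omega(\eta,\beta),\psi(\eta,\beta))$ is frozen exactly when
$\eta=\widetilde\eta(\beta)$. The pair is a spiral exactly when $\eta\ne\beta$.
\end{theorem}

\begin{remark}
These are Theorems 1.4 and 1.5 of \cite{Da}, together with the classification in
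Lemma 5.5 there. That paper also assumes $f\in C^3$ and $h<0$ on $(C,\infty)$. We
need neither assumption.
\end{remark}

\subsection{Idea of proof}

In a conformal coordinate, \eqref{pde} is an ODE with bounded coefficients on a
line or half-line, and the natural function space is $H^1$. The tips then require
no separate analysis, and both geometries are treated together. There are three
steps.

\paragraph{Step 1: variational analysis}
For $(\eta,\bb)=(0,\bz)$ we minimize the energy directly at the given $\lambda$,
and obtain a real solution $u_0$. Comparing $u_0$ with its purely imaginary
perturbations shows that a certain quadratic form $Q$ is nonnegative.

\paragraph{Step 2: perturbation arguments}
The gauge symmetry $u\mapsto e^{i\vartheta}u$ leaves the phase of $u$ free, while
$\Omega$ is an additional unknown. We let the phase encode the frequency, by
setting $\Omega=-\int u_0\Im u\dd\mu$ for a suitable measure $\mu$. The quadratic
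form of the linearization is then $Q$ plus two nonnegative terms, and the three
terms vanish together only at zero.

\paragraph{Step 3: determination of the type of pattern}
Testing the equation with $u$ gives a formula for $\Omega$. Approaching a tip
gives the value that $\Omega$ must take for a vortex. We compare the two.

\medskip
Section~\ref{sec2} sets up the one-dimensional problem.
Sections~\ref{sec3}--\ref{sec5} carry out the three steps, and
Section~\ref{sec6} comments on the scope of the method.

\section{Preparation}\label{sec2}

Fix $\lambda>\lambda_0^m$. Define $\tau$ by $\mathrm{d}\tau=\mathrm{d}s/a(s)$, and
denote $\tau$-derivatives by dots. Since $|a'|\le1$, each zero of $a$ is sent to
infinity. So $\tau$ ranges over $I=\R$ in the spherical geometry and, after a
shift, over $I=(-\infty,0)$ in the circular geometry. The metric of $\M$ is
$a^2(\mathrm{d}\tau^2+\mathrm{d}\varphi^2)$, and
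\[
\mathrm{d}\mu:=\lambda a^2\dd\tau=\lambda a\dd s
\]
is a finite measure on $I$ with positive density. Unmarked integrals are over
$I$.

Let $X=H^1(I,\CC)$, or $X=H^1_0(I,\CC)$ in the Dirichlet case $\alpha_2=0$. We
give $X$ the inner product and norm
\[
(u,v):=\int\big(\dot u\,\dot{\bar v}+m^2u\bar v\big)\dd\tau
+\frac{\alpha_1}{\alpha_2}\,a(s_*)\,u(0)\bar v(0),\qquad \|u\|^2:=(u,u).
\]
Here and below, boundary terms are omitted in the Dirichlet case and in the
spherical geometry. We use four elementary properties.

\begin{itemize}
\item[(P1)] Each $u\in X$ is continuous, tends to zero at $-\infty$, and
satisfies $\sup|u|^2\le2\int|u\dot u|\dd\tau\le\|u\|^2$. In particular, if
$u\ne0$, then the open set $\{0<|u|^2<\delta\}$ is nonempty for every $\delta>0$.

\item[(P2)] The embedding $X\subset L^1(\mu)$ is compact. Indeed, by (P1) a
weakly convergent sequence is uniformly bounded and converges pointwise, so
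dominated convergence applies.

\item[(P3)] By (P1) and the Riesz representation theorem, the identity
$(Kg,v)=\int g\bar v\dd\mu$ for all $v\in X$ defines a bounded operator
$K:L^1(\mu)\to X$. If $g$ is continuous, then $u=Kg$ is a classical solution of
$-\ddot u+m^2u=\lambda a^2g$.

\item[(P4)] Two solutions $u,v\in X$ of the same equation $\ddot z=q(\tau)z$,
with $q$ continuous, are linearly dependent. Indeed, their Wronskian
$u\dot v-\dot uv$ is constant and integrable on the unbounded interval $I$, so it
is zero.
\end{itemize}

\begin{lemma}[reduction]\label{lem-red}
There is an $e\in X$ with $\|e\|^2<\int|e|^2\dd\mu$. Moreover, if
$(\Omega,u)\in\R\times X$ solves
\begin{equation}\label{eq}
(1+i\eta)\,u=K\big[(i\Omega+f(|u|^2,\bb))\,u\big],
\end{equation}
then $\psi=ue^{im\varphi}$ belongs to $H^2(\M,\CC)$ and satisfies \eqref{bc} and
\eqref{pde}.
\end{lemma}

\begin{proof}
Let $V=H^1(\M,\CC)$, or $V=H^1_0(\M,\CC)$ in the Dirichlet case. For
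$\psi=ue^{im\varphi}$ and $\chi=ve^{im\varphi}$, the form of the metric gives
\[
\int_\M\nabla\psi\cdot\nabla\bar\chi
+\frac{\alpha_1}{\alpha_2}\int_{\partial\M}\psi\bar\chi=2\pi\,(u,v),
\qquad
\lambda\int_\M\psi\bar\chi=2\pi\int u\bar v\dd\mu .
\]
Functions with bounded support are dense in $X$, and they vanish near the tips.
Hence these identities show that $u\mapsto ue^{im\varphi}$ maps $X$ onto
$V\cap L^2_m$. Rayleigh's principle now reads
$\inf_{v\ne0}\|v\|^2/\int|v|^2\dd\mu=\lambda_0^m/\lambda<1$, which provides $e$.

By the same identities, \eqref{eq} is the weak form of \eqref{bc}--\eqref{pde}
for test functions in $V\cap L^2_m$. The other Fourier modes of a test function
contribute nothing. Thus $\psi\in V$ is a weak solution of a Poisson equation on
$\M$ with boundary condition \eqref{bc}, and the right-hand side is bounded by
(P1). By standard elliptic regularity, a weak solution with right-hand side in
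$L^2$ lies in $H^2$, satisfies the boundary condition, and obeys
\begin{equation}\label{reg}
\|\psi\|_{H^2}\le c\,\big(\|\psi\|_{L^2}+\|\Delta_\M\psi\|_{L^2}\big).
\end{equation}
Lipschitz coefficients and a $C^{1,1}$ boundary suffice for this; see
\cite[Chapter~2]{Gv}.
\end{proof}

\section{Variational analysis}\label{sec3}

In this section we solve \eqref{eq} for $\eta=\Omega=0$ and $\bb=\bz$.

\begin{lemma}[minimizing vortex]\label{lem-min}
There is a nonzero $u_0\in X$ with $0\le u_0\le\sqrt C$ and
$u_0=K[h(u_0^2)u_0]$, such that
\[
Q(v):=\|v\|^2-\int h(u_0^2)\,|v|^2\dd\mu\ \ge\ 0\qquad\text{for all }v\in X,
\]
with equality only if $v\in\CC u_0$.
\end{lemma}

\begin{proof}
Define
\[
F(y):=\int_0^{\min(y,C)}h(r)\dd r,\qquad
E(u):=\|u\|^2-\int F(|u|^2)\dd\mu .
\]
Since $h(C)=0$, the function $F$ is $C^1$, and $0\le F'\le1$. The function
$z\mapsto F(|z|^2)$ is bounded and Lipschitz. So $E$ is coercive and, by (P2),
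weakly sequentially lower semicontinuous. Let $u$ minimize $E$ on $X$. Then
$u\neq0$, because Lemma~\ref{lem-red} gives
\[
\lim_{t\searrow0}\frac{E(\sqrt t\,e)}{t}=\|e\|^2-\int|e|^2\dd\mu<0 .
\]
Replacing $u$ by $u_0:=\min(|u|,\sqrt C)$ does not change $F(|u|^2)$ and does not
increase the norm. Hence $u_0$ is a minimizer too. Its Euler-Lagrange equation is
$u_0=K[h(u_0^2)u_0]$.

For real $v\in X$ we have $|u_0+i\sqrt t\,v|^2=u_0^2+tv^2$ and
$\|u_0+i\sqrt t\,v\|^2=\|u_0\|^2+t\|v\|^2$. Therefore
\[
Q(v)=\lim_{t\searrow0}\frac{E(u_0+i\sqrt t\,v)-E(u_0)}{t}\ge0 .
\]
For complex $v$ we use $Q(v)=Q(\Re v)+Q(\Im v)$. If $Q(v)=0$, then $v$ minimizes
$Q$, so $v=K[h(u_0^2)v]$. Since $u_0$ solves the same linear equation, (P3) and
(P4) give $v\in\CC u_0$.
\end{proof}

\section{Perturbation arguments}\label{sec4}

We now regard $X$ as a real Hilbert space.

\begin{lemma}[persistence]\label{lem-per}
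For $(\eta,\bb)$ near $(0,\bz)$, equation \eqref{eq} has a $C^k$ family of
solutions $(\Omega,u)\in\R\times(X\setminus\{0\})$, equal to $(0,u_0)$ at the
origin.
\end{lemma}

\begin{proof}
Define
\[
\omega(u):=-\int u_0\Im u\dd\mu,\qquad
\mathcal{G}(u,\eta,\bb):=(1+i\eta)\,u-K\big[(i\omega(u)+f(|u|^2,\bb))\,u\big].
\]
Then $\mathcal{G}(u_0,0,\bz)=0$. The function $(z,\bb)\mapsto f(|z|^2,\bb)z$ is
$C^k$, so it induces a $C^k$ map on bounded continuous functions with the
supremum norm. By (P1) and (P3), the map $\mathcal{G}:X\times\R^{1+d}\to X$ is
$C^k$. Its $u$-derivative at $(u_0,0,\bz)$ is
\[
Lv=v-K\big[h(u_0^2)\,v+2h'(u_0^2)\,u_0^2\Re v+i\omega(v)\,u_0\big].
\]
Since $h'(u_0^2)\le0$ and $\Re(i\bar v)=\Im v$, we obtain
\begin{equation}\label{key}
\Re\,(Lv,v)=Q(v)+2\int|h'(u_0^2)|\,u_0^2\,(\Re v)^2\dd\mu+\omega(v)^2 .
\end{equation}
Suppose that $Lv=0$. Then all three nonnegative terms vanish. The first gives
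$v=\zeta u_0$ with $\zeta\in\CC$. The second gives $\Re\zeta=0$, by $h'(0)<0$ and
(P1). The third gives $\Im\zeta=0$. Thus $L$ is injective.

By (P2), $L$ is a compact perturbation of the identity, so it is invertible by
the Fredholm alternative. The implicit function theorem yields a $C^k$ family
$u(\eta,\bb)$ of zeros of $\mathcal{G}$ near $u_0\neq0$. We set
$\Omega:=\omega(u)$.
\end{proof}

By Lemma~\ref{lem-red}, the pairs $(\Omega,\psi)$ with $\psi=ue^{im\varphi}$ solve
\eqref{pde}. By that equation, both $\psi$ and $\Delta_\M\psi$ are $C^k$ functions
of $(\eta,\bb)$ with values in $L^2$. So $\psi$ is $C^k$ with values in $H^2$, by
\eqref{reg}. This proves the existence statement of Theorem~\ref{thm1}.

\section{Determination of the type of pattern}\label{sec5}

For a nontrivial solution of \eqref{eq} and a function $g(y,\bb)$, put
\[
\langle g\rangle:=\frac{\int g(|u|^2,\bb)\,|u|^2\dd\mu}{\int|u|^2\dd\mu},
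\qquad
D:=\Omega-\eta\fR(0,\bb)+\fI(0,\bb).
\]

\begin{lemma}[frequency relation and spiral criterion]\label{lem-pattern}
Every nontrivial solution of \eqref{eq} satisfies
\begin{equation}\label{freq}
\langle\fR\rangle>0,\qquad \Omega=\eta\,\langle\fR\rangle-\langle\fI\rangle .
\end{equation}
If $D\ne0$, then the solution is a spiral.
\end{lemma}

\begin{proof}
The inner product of \eqref{eq} with $u$ gives
$(1+i\eta)\|u\|^2/\int|u|^2\dd\mu=i\Omega+\langle f\rangle$. Its real and
imaginary parts yield \eqref{freq}.

For a vortex, $\ddot u/u=\ddot A/A$ is real wherever $u\ne0$. By (P3), so is
$(i\Omega+f(|u|^2,\bb))/(1+i\eta)$. This means that
$\Omega-\eta\fR(|u|^2,\bb)+\fI(|u|^2,\bb)=0$ wherever $u\neq0$. By (P1) we may let
$|u|\to0$, and we obtain $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Along the family of Lemma~\ref{lem-per}, $\Omega$ and $D$ are $C^1$ functions of
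$(\eta,\bb)$ that vanish at the origin. We have a rotating spiral wherever both
are nonzero. If such a function has a nonzero derivative at the origin along a
coordinate axis, then by first-order Taylor expansion it has no other zero near
the origin in a thin cone around that axis. It therefore suffices to compute
derivatives at the origin. A subscript $0$ denotes evaluation there.

(i) On the axis $\bb=\bz$, \eqref{freq} gives $\Omega=\eta\langle h\rangle$ and
$D=\eta(\langle h\rangle-1)$. Hence
\[
(\partial_\eta\Omega)_0=\langle h\rangle_0>0,\qquad
(\partial_\eta D)_0=\langle h\rangle_0-1<0,
\]
where the last inequality holds because $u_0^2\le C$ and $h<1$ on $(0,C]$.

(ii) On the axis $\eta=0$ we have $D=\Omega=-\langle\fI\rangle$. Since
$\fI(\cdot,0)\equiv0$, the variation of $u$ does not contribute to the derivative
at $\beta=0$. Thus
\[
(\partial_\beta D)_0=(\partial_\beta\Omega)_0
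=-\langle\partial_\beta\fI\rangle_0 .
\]
The continuous function $\partial_\beta\fI(\cdot,0)$ has one strict sign on
$(0,C)$. So this average is nonzero, by $u_0^2\le C$ and (P1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Here $k=\infty$. Let $\rho:=\int|u|^4\dd\mu\big/\int|u|^2\dd\mu>0$. Then
$\langle\fR\rangle=1-\rho$ and $\langle\fI\rangle=-\beta\rho$, so \eqref{freq}
gives
\begin{equation}\label{cubic}
0<\rho<1,\qquad \Omega=(1-\rho)\,\eta+\rho\,\beta,\qquad D=\rho\,(\beta-\eta).
\end{equation}
Hence the solution is a spiral if $\eta\ne\beta$. If $\eta=\beta$, then
$\Omega=\eta$, and \eqref{eq} becomes $u=K[(1-|u|^2)u]$. Then $u$ and $\bar u$
solve the same linear ODE. By (P4), $u/\bar u=e^{2ip}$ is constant, so the
solution is a vortex.

By \eqref{cubic}, $(\partial_\eta\Omega)_0=1-\rho_0>0$ and
$(\partial_\beta\Omega)_0=\rho_0>0$. Near the origin, the zero set of $\Omega$ is
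therefore the graph of a $C^\infty$ function $\eta=\widetilde\eta(\beta)$, with
$\widetilde\eta(0)=0$ and $\widetilde\eta\,'(0)=-\rho_0/(1-\rho_0)<0$. We finish by
decreasing $\epsilon$ so that this description holds for
$|\eta|,|\beta|<\epsilon$ and $\widetilde\eta\,'<0$ on $(-\epsilon,\epsilon)$.
\end{proof}

\section{Discussion and outlook}\label{sec6}

For the purpose of Theorems~\ref{thm1} and~\ref{thm2}, Lemma~\ref{lem-min}
replaces the global bifurcation analysis of \cite{Da}. Identity \eqref{key}
replaces the equivariant implicit function theorem and the verification of its
kernel and range conditions. Properties (P1) and (P4) replace the phase portraits
at the tips.

The bifurcation approach gives further information that is not part of these two
theorems, notably solutions with sign-changing amplitude \cite{Da,DL}. They are
not minimizers, and our argument does not produce them.

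The relations \eqref{cubic} require no smallness of the parameters. They show
that, in the cubic equation, a frozen spiral of the form considered here can
exist only if $\eta\beta<0$. It would be interesting to know how far the curve of
frozen spirals extends into these two quadrants.

\end{document}
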